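\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\OP}{\mathbb{OP}^2}
\newcommand{\CC}{\mathsf C}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
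\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Mirrors and polar actions of type $\CC_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fang, Grove and Thorbergsson that polar actions of type $\CC_3$ on simply connected positively curved manifolds are equivariantly diffeomorphic to polar actions on rank one symmetric spaces. The argument takes place in the Lie algebra of the acting group. It rests on the fact that any two mirrors of the octahedral group meet.
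\end{abstract}

\maketitle

An isometric action of a compact connected Lie group $G$ on a Riemannian manifold $M$ is \emph{polar} if some immersed submanifold, a \emph{section}, meets every orbit, and always orthogonally. The action has \emph{type $\CC_3$} if $M/G$ is a triangle with angles $\pi/2$, $\pi/3$ and $\pi/4$.

Fang, Grove and Thorbergsson \cite{FGT1} classified polar actions of cohomogeneity at least two in positive curvature by means of an associated chamber system and its universal cover, which is usually a building. Their method breaks down in type $\CC_3$. That case is the subject of \cite{FGT2}, whose main result we reprove here.

\begin{main}\label{A}
A polar action of type $\CC_3$ on a closed simply connected manifold of positive curvature is equivariantly diffeomorphic to a polar action on a compact rank one symmetric space. Among the actions that occur are two on the Cayley plane, and for these the universal cover of the chamber system is not a building.
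\end{main}

Two proofs are known. The one in \cite{FGT2} checks Tits' axiom for $\CC_3$ buildings, one family of multiplicities at a time. It relies on the classifications of positively curved manifolds of cohomogeneity zero and one, on Wilking's connectivity lemma, and on the reducible and $\mathsf A_3$ cases from \cite{FGT1}. The other follows from Kramer and Lytchak's classification of homogeneous compact geometries \cite{KL}, in which the complexes of isotropy groups are determined case by case. Both return from buildings to manifolds through the theory of compact buildings. The two exceptional geometries are studied further in \cite{SS,Pa}. Polar foliations, with the ambient space assumed to be symmetric, are treated in \cite{DMR,Wie}.

We use curvature only to see that the action is \emph{primitive}, meaning that the isotropy algebras of the three sides of the triangle generate the Lie algebra of $G$. We then prove the following statement, which can also be extracted from \cite{KL}.

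\begin{main}\label{B}
A primitive polar action of type $\CC_3$ on a closed simply connected manifold is equivariantly diffeomorphic to a linear polar action on a sphere, to the quotient of such an action by a Hopf action, or to the action of $\SU(3)\cdot\SU(3)$ or $\SO(3)\times\mathsf G_2$ on $\OP$.
\end{main}

The main observation is that the isotropy algebras of the nine mirrors of the Coxeter group \emph{span} a Lie algebra, because any two mirrors meet in a vertex. This gives a sharp dimension bound. We apply the bound to the graph of a local isomorphism between the given action and a linear one, and it forces the local isomorphism to extend to a homomorphism. This one argument covers all the infinite families and most of the sporadic cases. Three cases remain, and the same observation settles each in a few lines.

Our inputs are the lists of representations of cohomogeneity one and two, a theorem of Wilking on Jacobi fields, the reconstruction theorem of Grove and Ziller, and the existence of the two actions on $\OP$. Buildings play no part in the classification. They enter only in the last clause of Theorem~\ref{A}, which follows from \cite[Theorem 4.10]{FGT1}, as it does in \cite{FGT2}.

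Several ideas are borrowed. The description of a compact group by its subgroups of rank one and two goes back to Borovoi \cite{Bo}; see also \cite{Ko}. Graphs of local homomorphisms appear in the bundle construction of \cite{GZ}, which \cite{FGT2} uses. Our comparison with a linear model is a Lie algebra counterpart of the universal compact groups of \cite{KL}, where bounded generation is proved with galleries.

\section{Preliminaries}\label{prelim}

In this section we fix notation and collect standard facts; see \cite{AT,GZ,PTe}.

Throughout, $M$ is closed and simply connected, and $G$ is a compact connected group acting on $M$ with finite kernel, polar and of type $\CC_3$. Equivariant diffeomorphisms are understood up to an isomorphism of the effective groups. Lie algebras are written in Gothic letters, and $L^0$ is the identity component of $L$. We often use that in a compact Lie algebra every ideal has a complementary ideal, so that an ideal of an ideal is an ideal.

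Since $M$ is simply connected, the action is Coxeter polar: there are no exceptional orbits, and a chamber $C$ of a section $\Sigma$ meets each orbit exactly once. Number the sides of $C$ so that the angles at the vertices $12$, $23$, $13$ are $\pi/3$, $\pi/4$, $\pi/2$. Let $H=K_\emptyset$, $K_i$ and $K_{ij}$ be the isotropy groups of the interior, the open sides and the vertices. By the \emph{Reconstruction Theorem} \cite[Theorem A]{GZ}, these seven subgroups $K_I\subset G$ determine $M$ up to equivariant diffeomorphism.

The \emph{chamber system} of $M$ is $G/H$, with adjacency given by the fibers of the maps $G/H\to G/K_i$. A \emph{covering} of chamber systems is required to be bijective on the fibers of the maps $G/H\to G/K_{ij}$. For the isotropy representation of a symmetric space, the chamber system is a spherical building.

Let $V_i$ be the normal space of the stratum of side $i$, and $v_i\in V_i$ the inner unit normal of $C$. The group $K_i$ is transitive on the unit sphere $\Sph(V_i)$, with stabilizer $H$. The dimension $d_i\ge1$ of this sphere is the \emph{multiplicity}. An element $w_i\in K_i^0$ with $w_iv_i=-v_i$ acts on $\Sigma$ as the reflection in side $i$.

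The slice representation $V_{ij}$ at a vertex is polar of cohomogeneity two, with isotropy groups $H,K_i,K_j$ along its chamber. It contains $V_i$ and $V_j$, by parallel transport along the sides. Since $w_i,w_j\in K_{ij}^0$, the groups $K_{ij}^0$ and $K_{ij}$ have the same orbits on $V_{ij}$. The root space decomposition of the tangent space of a principal orbit says that
\begin{equation}\label{local}
\fk_{ij}\text{ is the sum of the isotropy algebras of the mirrors in the section of }V_{ij}.
\end{equation}
In particular $\fk_{ij}$ is generated by $\fk_i$ and $\fk_j$. These statements hold equally for any group that acts on $V_{ij}$ through $K_{ij}$ with the same orbits.

\subsection*{The vertex $13$}
Here $V_{13}=V_1\oplus V_3$ as a $K_{13}$-module, $K_1$ is the stabilizer of $v_3$, and $K_3$ is the stabilizer of $v_1$.

\subsection*{The vertex $12$}
By \cite{Da,EH}, $V_{12}$ is the space of traceless Hermitian $3\times3$ matrices over the real division algebra of dimension $d\in\{1,2,4,8\}$. The algebra $\fk_{12}$ is the direct sum of its kernel on $V_{12}$ and a simple ideal
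\[
\fn_{12}\cong\so(3),\ \su(3),\ \syp(3),\ \mathfrak f_4 .
\]
We write the multiplicities as $(d_1,d_2,d_3)=(d,d,m)$.

For $i=1,2$ let $\fn_i$ be the ideal of $\fk_i\cap\fn_{12}$ that maps isomorphically onto $\so(V_i)$. For $d\le 4$ these are the upper and lower $2\times 2$ blocks. Each $\fn_i$ is an $H$-invariant ideal of $\fk_i$, and together they generate $\fn_{12}$. We note three further facts.
\begin{itemize}
\item The algebra $\fh\cap\fn_{12}\cong 0,\ \fu(1)^2,\ \syp(1)^3,\ \so(8)$ equals $(\fh\cap\fn_1)+(\fh\cap\fn_2)$.
\item Its kernel on $V_2$ is $\fc\cong0,\ \fu(1),\ \syp(1),\ 0$, and $\fc$ acts faithfully on $V_1$.
\item If $d=1$, then $\fk_{12}=\fn_{12}\oplus\fh$. For $\{i,j\}=\{1,2\}$, the half turn $\gamma_i\in H\cap\exp\fn_i$ centralizes $\fh$ and acts on $\fn_j$ by $-1$.
\end{itemize}

\section{Basic tools}

We begin with the only use of curvature, and then show how Lie algebra data determine the action. The first lemma is \cite[Theorem 3.2]{FGT1}. We include a proof, modeled on the linear primitivity lemma of \cite{GWZ}.

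\begin{lem}[Primitivity]\label{prim}
If $M$ has positive curvature, then $\fk_1,\fk_2,\fk_3$ generate $\fg$.
\end{lem}

\begin{proof}
Wilking \cite[Corollary 10]{Wi} proved the following for a geodesic $c\colon\R\to M^n$ in nonnegative curvature. Let $\Lambda$ be an $(n-1)$-dimensional space of normal Jacobi fields along $c$ with $\langle J_1',J_2\rangle=\langle J_1,J_2'\rangle$ for all $J_1,J_2\in\Lambda$. Then $\Lambda$ is spanned by fields that vanish somewhere and by parallel fields. In positive curvature there are no parallel ones.

Take $c$ in $\Sigma$, through an interior point of $C$. Let $\Lambda$ be spanned by the Killing fields of $\fg$ and one nonzero normal Jacobi field tangent to $\Sigma$. The Killing fields are orthogonal to the totally geodesic surface $\Sigma$, and the shape operators of the orbits are symmetric, so the theorem applies. It shows that $\fg$ is the sum of the isotropy algebras of the points $c(t)$. Each of these is conjugate to some $\fk_I$ by a product of the elements $w_i\in K_i^0$, and therefore lies in the algebra generated by the $\fk_i$.
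\end{proof}

\emph{From now on we drop the curvature assumption and assume only primitivity.}

\begin{lem}[Faithfulness]\label{faith}
The algebra $\fh$ acts faithfully on $V_1\oplus V_2\oplus V_3$.
\end{lem}

\begin{proof}
The kernel of $\fk_i$ on $V_i$ lies in $\fh$. The intersection of these three kernels is an ideal in each of them, hence in each $\fk_i$, hence in $\fg$. An ideal of $\fg$ contained in $\fh$ acts trivially on $M$.
\end{proof}

\begin{lem}[Components]\label{comp}
Let a connected Lie group $U$ act on $M$ through $G$, or on $\Sph(V_{ij})$ through $K_{ij}$, with the same orbits. Let $U_\emptyset$ and $U_k$ be the isotropy groups of the interior and of the sides of the chamber. Then $U_\emptyset$ is generated by the subgroups $U_\emptyset\cap U_k^0$.
\end{lem}

\begin{proof}
The manifold is simply connected, and its regular part is homotopy equivalent to $U/U_\emptyset$. The singular strata have codimension at least two, with equality only for sides with $d_k=1$. By transversality, $\pi_1(U/U_\emptyset)$ is normally generated by the circles $U_k/U_\emptyset$ of these sides. The surjection $\pi_1(U/U_\emptyset)\to\pi_0(U_\emptyset)$ sends such a circle into the image of $U_\emptyset\cap U_k^0$. Finally, each $U_\emptyset\cap U_k^0$ is normal in $U_\emptyset$ and contains $U_\emptyset^0$.
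\end{proof}

Now consider a second action $(M',G')$ of the same kind and with the same multiplicities. We mark its data with a prime. Suppose that we are given
\begin{itemize}
\item a subalgebra $\fu\subset\fg'$ with $\fu+\fh'=\fg'$, and
\item a surjective homomorphism $\rho\colon\fu\to\fg$ with $\rho(\fu\cap\fk_I')=\fk_I$ for $I=\emptyset,1,2,3$, such that $V_i'$ and $V_i$ are equivalent $(\fu\cap\fk_i')$-modules whenever $d_i=1$.
\end{itemize}
The simply connected group $U$ with Lie algebra $\fu$ acts on $M'$ and on $M$, with the same orbits as $G'$ and $G$. Let $U_I'$ and $U_I$ be its isotropy groups along the two chambers. Let $F\subset U$ be the connected normal subgroup with Lie algebra $\ker\rho$.

\begin{lem}[Recognition]\label{recog}
We have $U_I=F\,U_I'$ for all $I$.
\end{lem}

\begin{proof}
Comparing Lie algebras gives $U_i^0=F\,(U_i')^0$. The group $(U'_i)^0$ is transitive on both $\Sph(V_i')$ and $\Sph(V_i)$, and the stabilizers of $v_i'$ and $v_i$ in it coincide. For $d_i=1$ this is assumed. For $d_i\ge2$ both stabilizers are connected, contain the connected group with Lie algebra $\fu\cap\fh'$, and have its dimension. Hence
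\[
U_\emptyset\cap U_i^0=F\,\bigl(U'_\emptyset\cap (U_i')^0\bigr),
\]
and Lemma~\ref{comp} gives $U_\emptyset=FU'_\emptyset$. The other cases follow, since $U_i=U_i^0U_\emptyset$ and $U_{ij}$ is generated by $U_i$ and $U_j$, and likewise for $M'$.
\end{proof}

\begin{cor}[Uniqueness]\label{unique}
If $m\ge2$, then the isomorphism type of $(\fg;\fk_1,\fk_2,\fk_3)$ determines the action up to equivariant diffeomorphism.
\end{cor}

\begin{proof}
These data determine $\fh=\fk_1\cap\fk_2$ and the multiplicities. If $d=1$ they also determine $V_1$ and $V_2$, because $V_{12}$ is the irreducible $5$-dimensional module of $\fk_{12}/\fh\cong\so(3)$. Apply Lemma~\ref{recog} with $F$ trivial, and then the Reconstruction Theorem.
\end{proof}

\section{The nine mirrors}

This section contains the key lemma. We need it for $G$ itself and for one other group, so we state it in the following setting.

A \emph{lift} of the isotropy groups consists of a homomorphism of Lie groups $\Gamma\to G$ and Lie subgroups $L_I\subset\Gamma$, nested like the $K_I$, with the following property. Each $L_I$ maps into $K_I$, and, writing $B=L_\emptyset$, the induced map $L_I/B\to K_I/H$ is bijective. The groups $K_I\subset G$ themselves form a lift.

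In any lift, $L_{ij}$ acts on $V_{ij}$ with the same orbits as $K_{ij}$, and with isotropy groups $B,L_i,L_j$. Choose $w_i\in L_i$ with $w_iv_i=-v_i$.

\begin{lem}[Mirrors]\label{mirror}
For any lift, the Lie algebra $\fl$ generated by $\fl_1,\fl_2,\fl_3$ satisfies
\[
\dim\fl\le\dim\fb+6d+3m\qquad\text{and}\qquad
\fl=\sum_{w\in\langle w_1,w_2\rangle}\Ad(w)\,\fl_{23}.
\]
\end{lem}

\begin{proof}
Let $W$ be the group of signed permutations of $\R^3$, acting on $\Sph^2$ with chamber $x_1\ge x_2\ge x_3\ge0$. Denote the sides $x_1=x_2$, $x_2=x_3$, $x_3=0$ by $F_1,F_2,F_3$ and the vertices by $F_{ij}$.

The element $w_i$ normalizes $B$, which is the stabilizer of both $v_i$ and $-v_i$, and $w_i^2\in B$. On the section of $V_{ij}$, the elements $w_i$ and $w_j$ act as the reflections in the two walls. They therefore satisfy the dihedral relation modulo $B$, and we obtain a homomorphism $W\to N(B)/B$.

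Assign to the cell $wF_I$ of the Coxeter complex the algebra $\Ad(w)\fl_I\subset\fl$. This is well defined, because $B$ and the $w_i$ with $i\in I$ lie in $L_I$.

The algebras assigned to the edges at $F_{ij}$ are the isotropy algebras of the corresponding rays in the section of $V_{ij}$. So opposite edges carry the same algebra, and by \eqref{local} the algebra of the vertex is the sum of those of its edges. By equivariance, both statements hold at every vertex. Thus all edges of a mirror $\beta$ carry one algebra $\fl_\beta$, and the algebra of a vertex is the sum of the $\fl_\beta$ over the mirrors through it.

Any two mirrors $\beta,\beta'$ are great circles, so they meet in a vertex. The bracket $[\fl_\beta,\fl_{\beta'}]$ lies in the algebra of that vertex. Hence $\sum_\beta\fl_\beta$ is a Lie algebra, and so it equals $\fl$.

Now $\fb$ has codimension $d$ in $\fl_\beta$ for the six mirrors $x_a=\pm x_b$, and codimension $m$ for the three mirrors $x_a=0$. This proves the inequality. The second claim holds because every mirror contains one of the points $e_1,e_2,e_3$, and these form the orbit of $F_{23}=e_1$ under $\langle w_1,w_2\rangle$.
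\end{proof}

\section{Slice representations and outline of the classification}\label{outline}

Here we divide the actions into three classes, according to the vertices $23$ and $13$, and reduce Theorems~\ref{A} and~\ref{B} to one statement about each class.

A bar will denote the image in $\so(V_{23})$. Table~\ref{tab} lists the representations of cohomogeneity two with angle $\pi/4$ in which side $2$ has multiplicity $d\in\{1,2,4,8\}$; see \cite{Da,EH} or \cite[Table E]{GWZ}. A summand in brackets may be present or absent, and $\bar\fh$ is given for the case where it is absent.

For $i=2,3$ the table also lists an ideal $\fr_i\subset\bar\fk_i$ that is transitive on $\Sph(V_i)$. If $d_i\ge2$, it is the sum of the simple ideals that act nontrivially on $V_i$. If $d_i=1$, it is the orthogonal complement of $\bar\fh$ for the trace form of $V_{23}$.

\begin{table}[ht]
\centering\footnotesize
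\setlength{\tabcolsep}{3.5pt}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
 & $(d,m)$ & $\bar\fk_{23}$ & $V_{23}$ & $\fr_2$ & $\fr_3$ & $\bar\fh$\\
\hline\hline
1 & $(1,m)$ & $\so(2)\oplus\so(m+2)$ & $\R^2\otimes\R^{m+2}$ & $\Delta\so(2)$ & $\so(m+1)$ & $\so(m)$\\ \hline
2 & $(d,1)$ & $\so(2)\oplus\so(d+2)$ & $\R^2\otimes\R^{d+2}$ & $\so(d+1)$ & $\Delta\so(2)$ & $\so(d)$\\ \hline
3 & $(2,2j+1)$, $j\ge1$ & $[\fu(1)\oplus]\,\su(2)\oplus\su(j+2)$ & $\C^2\otimes\C^{j+2}$ & $\Delta\su(2)$ & $\su(j+1)$ & $\so(2)\oplus\su(j)$\\ \hline
4 & $(4,4j+3)$, $j\ge0$ & $\syp(2)\oplus\syp(j+2)$ & $\HH^2\otimes\HH^{j+2}$ & $\Delta\syp(2)$ & $\syp(1)\oplus\syp(j+1)$ & $\so(4)\oplus\syp(j)$\\ \hline
5 & $(2,2)$ & $\so(5)$ & adjoint & $\su(2)$ & $\su(2)$ & $\so(2)\oplus\so(2)$\\ \hline
6 & $(4,5)$ & $[\fu(1)\oplus]\,\su(5)$ & $\Lambda^2\C^5$ & $\syp(2)$ & $\su(3)$ & $\so(4)$\\ \hline\hline
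7 & $(1,5)$ & $\so(2)\oplus\fg_2$ & $\R^2\otimes\R^7$ & $\Delta\so(2)$ & $\su(3)$ & $\su(2)$\\ \hline
8 & $(1,6)$ & $\so(2)\oplus\spin(7)$ & $\R^2\otimes\R^8$ & $\Delta\so(2)$ & $\fg_2$ & $\su(3)$\\ \hline
\end{tabular}
\medskip
\caption{Slice representations at the vertex $23$}\label{tab}
\end{table}

In row 5, side $2$ may belong to the long or to the short root. We read off two facts.
\begin{itemize}
\item[(T1)] With the bracketed summand absent, $\bar\fh$ is the sum of $\bar\fh\cap\fr_2\cong\so(d)$ and a subalgebra of $\fr_3$.
\item[(T2)] In rows 4 and 6, exactly one of the two simple ideals of $\bar\fh\cap\fr_2\cong\so(4)$ acts trivially on $V_3$.
\end{itemize}

Next we examine the right angle. For $d\ge2$ the argument below is essentially that of Kramer and Lytchak for groups transitive on a product of two spheres \cite[Section 2]{KL}.

\begin{lem}[Right angle]\label{right}
In rows 1--6, either $\fn_1$ acts trivially on $V_3$, or we are in row 3 with $j=1$ and the following holds: $\fk_{13}=\fs_1\oplus\fa$, where $\fs_1\cong\su(2)$ and $\fa\subset\fk_3$, and $\fn_1$ projects nontrivially to both summands.
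\end{lem}

\begin{proof}
Let $d=1$. In rows 1 and 2, $\fh$ induces all of $\so(m)$ on $v_3^\perp\subset V_3$. An element $X\in\fn_1$ annihilates $v_3$, so it acts on $V_3$ as some $Y\in\fh$ does. Conjugation by $\gamma_2$ shows that $-X$ also acts as $Y$. Hence $X$ acts trivially.

Let $d\ge2$. Write $\fk_{13}=\fs_1\oplus\fa$, where $\fa\subset\fk_3$ is the kernel on $V_1$ and $\fs_1\cong\so(d+1)$. Then $\fn_1$ projects isomorphically to $\fs_1$, and $\fk_3=\so(d)\oplus\fa$. If $\fs_1$ acts trivially on $V_3$, it is a simple ideal of $\fk_1$ acting nontrivially on $V_1$. So it equals $\fn_1$, and we are done.

Otherwise $\fs_1v_3\ne0$, since $\fs_1$ is an ideal in an algebra transitive on $\Sph(V_3)$. But $\fn_1v_3=0$, so the projection of $\fn_1$ to $\fa$ acts nontrivially on $V_3$. Thus the image of $\fk_{13}$ in $\so(V_3)$ has $\fs_1$ as an ideal, and a second copy of $\fs_1$ commutes with this ideal.

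The only linear algebras transitive on a sphere that have two simple ideals are $\syp(1)\oplus\syp(l)$ on $\HH^l$; see \cite{On}. Hence $d=2$ and $m=4l-1$, and $\fk_3$ acts on $V_3$ as $\so(2)\oplus\syp(l)$. We are then in row 3, where the image of $\fk_3$ contains $\su(2l)$. This forces $l=1$.
\end{proof}

Call an action \emph{standard} if it belongs to rows 1--6 and $\fn_1$ acts trivially on $V_3$. Call it \emph{twisted} if it belongs to rows 1--6 and is not standard, and \emph{exceptional} if it belongs to row 7 or 8. The remaining three sections prove the three parts of the next theorem.

\begin{thm}\label{cases}
\leavevmode
\begin{enumerate}
\item[(i)] A standard action is equivariantly diffeomorphic to a linear polar action on a sphere, or to the quotient of one by a Hopf action. Its chamber system is covered by a building.
\item[(ii)] Up to equivariant diffeomorphism there is at most one twisted action. It has $\fg\cong\su(3)\oplus\su(3)$.
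\item[(iii)] Up to equivariant diffeomorphism there are at most two exceptional actions. They have $\fg\cong\so(3)\oplus\fg_2$ or $\fg\cong\so(3)\oplus\spin(7)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
The groups $\SU(3)\cdot\SU(3)$ and $\SO(3)\times\mathsf G_2$ have polar actions of type $\CC_3$ on $\OP$ \cite{PTh,GK}. These are primitive by Lemma~\ref{prim}, and by (i) they are not standard. In view of their Lie algebras, the first is twisted and the second is exceptional.

Since $\Spin(7)$ is transitive on orthonormal $3$-frames in $\R^8$, the group $\SO(3)\times\Spin(7)$ has the same orbits on $\Sph(\R^3\otimes\R^8)$ as $\SO(3)\times\SO(8)$. This linear polar action belongs to row 7. The three examples exhaust the possibilities left by (ii) and (iii), which proves Theorem~\ref{B}. With Lemma~\ref{prim}, the first sentence of Theorem~\ref{A} follows.

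For the second sentence we quote \cite[Theorem 4.10]{FGT1}: if the chamber system of a closed simply connected positively curved polar manifold of type $\CC_3$ is covered by a building, then the manifold is a sphere or a Hopf quotient of one. The Cayley plane is neither.
\end{proof}

\section{Standard actions}

We prove Theorem~\ref{cases}(i) by comparing a standard action with a \emph{linear model} $(M',G')$. This is the isotropy action on the unit tangent sphere of the following symmetric space of rank three.
\begin{itemize}
\item Row 1: $\SO(m+6)/\SO(3)\SO(m+3)$.
\item Row 2: $\Sp(3)/\UU(3)$, $\SU(6)/\mathsf S(\UU(3)\UU(3))$, $\SO(12)/\UU(6)$, $\mathsf E_7/\mathsf E_6\UU(1)$, for $d=1,2,4,8$.
\item Row 3: $\SU(j+6)/\mathsf S(\UU(3)\UU(j+3))$.
\item Row 4: $\Sp(j+6)/\Sp(3)\Sp(j+3)$.
\item Row 5: the group $\Spin(7)$ if side $2$ belongs to the long root, and $\Sp(3)$ otherwise.
\item Row 6: $\SO(14)/\UU(7)$.
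\end{itemize}
Each model belongs to its row, with the bracketed summand present, and $\dim G'/H'=6d+3m$. Each model is standard. By Lemma~\ref{right} this needs checking only for $\C^3\otimes\C^4$, where $\fn_1'$ moves only $e_1,e_2$ in each factor and $V_3'=e_3\otimes\langle e_3,e_4\rangle$.

For $d=2$, the algebra $\fk'_{23}$ is $\fs(\fu(1)\oplus\fu(2)\oplus\fu(j+2))$ with $j\ge0$, or $\fu(1)\oplus\so(5)$. For $d=4$, it is the sum of $\syp(1)$ and one of $\fu(4)$, $\syp(2)\oplus\syp(j+2)$, $\fu(5)$. In these cases, therefore,
\begin{equation}\label{modelker}
\text{the kernel of $\fk'_{23}$ on $V'_{23}$ is isomorphic to $\fc$.}
\end{equation}

We first find a companion for $\fn_1$ and $\fn_2$ at the third side. The construction applies to both $M$ and $M'$. We write $\fn_{ij}$ for the algebra generated by $\fn_i$ and $\fn_j$.

\begin{lem}[Third ideal]\label{third}
For a standard action, $\fk_3$ has an $H$-invariant ideal $\fn_3$ such that:
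\begin{enumerate}
\item[(a)] $\fn_3$ acts trivially on $V_1$, and $\fn_{13}=\fn_1\oplus\fn_3$;
\item[(b)] $\fn_{23}$ acts faithfully on $V_{23}$, with $\bar\fn_2=\fr_2$ and $\bar\fn_3=\fr_3$;
\item[(c)] $\fh\cap\fn_{ij}=(\fh\cap\fn_i)+(\fh\cap\fn_j)$ for all three vertices.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $\fk_{13}$ on $V_3$ lies in $\fk_1$ and contains $\fn_1$. So $\fn_1$ is an ideal of this kernel, and hence of $\fk_{13}$. If $\fa$ is the kernel of $\fk_{13}$ on $V_1$, we get
\[
\fk_{13}=\fn_1\oplus\fa,\qquad \fk_3=(\fh\cap\fn_1)\oplus\fa .
\]
By Lemma~\ref{faith}, $\fa$ acts faithfully on $V_{23}$.

We claim that $\fr_3\subset\bar\fa$. For $m\ge2$ this holds because $\fh\cap\fn_1$ acts trivially on $V_3$. For $m=1$ and $d\ne2$ it holds because $\fr_3$ is central in $\bar\fk_3$, while $\fh\cap\fn_1\cong\so(d)$ has no center. For $(d,m)=(2,1)$, the algebra $\bar\fh=\so(2)$ is faithful on $V_2$, so $\bar\fc=0$. As $\fc$ acts nontrivially on $V_1$, we have $\fk_3=\fc+\fa$, and so $\bar\fa=\bar\fk_3$.

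Let $\fn_3$ be the preimage of $\fr_3$ in $\fa$. It is an $H$-invariant ideal of $\fk_3$, and (a) holds.

We turn to (b). If $d=1$, then $\fh$ acts trivially on $V_{12}$, so all of $\fk_{23}$ is faithful on $V_{23}$ by Lemma~\ref{faith}. Moreover $\Ad\gamma_1$ preserves the trace form and equals $1$ on $\fh$ and $-1$ on $\fn_2$. Hence $\bar\fn_2=\fr_2$.

If $d\ge2$, then $\fn_2$ is the only simple ideal of $\fk_2$ that acts nontrivially on $V_2$, so again $\bar\fn_2=\fr_2$. Let $\fe$ be the sum of the simple ideals of $\fk_{23}$ that act nontrivially on $V_{23}$. It acts faithfully. The kernel of $\fk_{23}$ on $V_{23}$ is an ideal of $\fk_2$ and of $\fk_3$, so every simple ideal of $\fk_2$ or $\fk_3$ outside this kernel lies in $\fe$. Thus $\fn_{23}\subset\fe$ if $m\ge2$. If $m=1$, then $\fn_{23}\subset\fe+\fn_3$. This algebra is still faithful, because the line $\Delta\so(2)$ does not lie in $\bar\fe=\so(d+2)$.

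Part (c) was noted in Section~\ref{prelim} for the vertex $12$. At $13$ it holds because $\fn_1$ acts only on $V_1$ and $\fn_3$ only on $V_3$. At $23$ it follows from (b) and (T1), since in rows 3 and 6 the algebra $\bar\fn_{23}$ lies in the semisimple part of $\bar\fk_{23}$.
\end{proof}

Each $\fn_i$ is transitive on $\Sph(V_i)$, so $\fk_i=\fn_i+\fh$. It follows that $\fk_{ij}=\fn_{ij}+\fh$.

\begin{lem}[Matching]\label{match}
There are isometries $f_{12}\colon V_{12}\to V'_{12}$ and $f_{23}\colon V_{23}\to V'_{23}$ that preserve the chambers with their numbered walls, carry the action of $\fk_{ij}$ into that of $\fk_{ij}'$, and agree on $V_2$.
\end{lem}

\begin{proof}
By the choice of the model, there are isometries with the first two properties. On $V_2$ they differ by an orthogonal map fixing $v_2$, that is, by some $u\in\OO(d)$.

We may compose either isometry with an orthogonal map that fixes the section pointwise and normalizes the acting algebra. On $V_{12}$ such maps induce all of $\SO(d)$. For $d=1,2$ they induce all of $\OO(d)$, by means of diagonal matrices and complex conjugation. In row 2 such maps of $V_{23}$ induce all of $\OO(d)\subset\OO(d+2)$. So it only remains to show that $\det u=1$ in rows 4 and 6.

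In these rows $\fn_1\cap\fn_2$ is one of the two simple ideals of $\fh\cap\fn_2\cong\so(4)$. Since the action is standard, it is the ideal singled out in (T2). The same is true in the model. Hence both $f_{12}$ and $f_{23}$ carry $\fn_1\cap\fn_2$ to $\fn'_1\cap\fn'_2$. So $u$ does not interchange the two ideals of $\so(4)$, which means that $\det u=1$.
\end{proof}

We use $f_{12}$ and $f_{23}$ to identify all the spaces $V_I$ and $V_I'$, including $V_{13}=V_1\oplus V_3$. By Lemma~\ref{third}, the algebras $\fn_I$ and $\fn_I'$ then act faithfully on $V_I$ with the same image. This defines isomorphisms $\fn_I\to\fn_I'$ for all $I\neq\emptyset$. They are compatible with the inclusions $\fn_i\subset\fn_{ij}$, because $\fn_i'$ is already faithful on $V_i$.

Let $\tilde\fn_I\subset\fg\oplus\fg'$ be the graphs of these isomorphisms, and $\tilde N_I\subset G\times G'$ the corresponding connected subgroups. Put
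\[
B=\{x\in H\times H' : x\text{ normalizes }\tilde\fn_1,\ \tilde\fn_2\text{ and }\tilde\fn_3\},
\qquad L_I=B\,\tilde N_I .
\]

\begin{lem}[Graph]\label{graph}
The groups $L_I$ form a lift for the projection $G\times G'\to G$. The algebra $\fb$ is the graph of an injective homomorphism $\fh\to\fh'$ that respects the actions on $V_{12}$ and $V_{23}$.
\end{lem}

\begin{proof}
The group $\tilde N_I$ is transitive on $K_I/H$. Let $A_I\subset\tilde N_I$ consist of the elements whose first component lies in $H$. For the first claim we must show that $A_I\subset B$.

The two components of $x\in A_i$ act in the same way on $V_i$, so both fix $v_i$, and $x\in H\times H'$. For $j\ne i$, the element $x\in\tilde N_{ij}$ normalizes $\tilde\fn_{ij}$. It also normalizes $\fn_j\oplus\fn_j'$, and hence the intersection $\tilde\fn_j$ of these two algebras. Thus $A_i\subset B$.

The group $A_{ij}$ is the principal isotropy group of $\tilde N_{ij}$ on $\Sph(V_{ij})$. The isotropy group of side $i$ has identity component $\tilde N_iA_{ij}^0$, and similarly for $j$. By Lemma~\ref{comp}, $A_{ij}$ is generated by $A_i$, $A_j$ and $A_{ij}^0$. By Lemma~\ref{third}(c), the last of these is redundant. Thus $A_{ij}\subset B$.

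Now let $(X,0)\in\fb$. Then $X$ centralizes each $\fn_i$ and annihilates $v_i$, so it acts trivially on each $V_i$. By Lemma~\ref{faith}, $X=0$. In the same way, $(0,X')\in\fb$ implies $X'=0$.

Finally, given $X\in\fh$, choose $X'\in\fh'$ with the same action on $V_{23}$. The actions of $X$ and $X'$ on $V_{12}$ agree on $V_2$, so they differ by an element of $\fc$. If $d=2$ or $4$, the kernel in \eqref{modelker} injects into $\fc$ by Lemma~\ref{faith}, and therefore maps onto it. If $d=1$ or $8$, then $\fc=0$. So we can adjust $X'$ to act as $X$ does on both $V_{12}$ and $V_{23}$. Then $(X,X')$ normalizes each $\tilde\fn_i$, and so it lies in $\fb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cases}(i)]
Let $\fl\subset\fg\oplus\fg'$ be generated by $\fb$ and the $\tilde\fn_i$, and let $\fu$ be its projection to $\fg'$. The algebra generated by the $\fn_i'$ is normalized by $\fh'$, so primitivity of the model gives $\fu+\fh'=\fg'$. Lemmas~\ref{graph} and~\ref{mirror} now yield
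\[
\dim\fu=\dim(\fu\cap\fh')+6d+3m\ \ge\ \dim\fb+6d+3m\ \ge\ \dim\fl\ \ge\ \dim\fu .
\]
Equality holds throughout. Hence $\fl$ is the graph of a homomorphism $\rho\colon\fu\to\fg$, and $\fu\cap\fh'$ is the projection of $\fb$.

Since $\fu\cap\fk_I'=\fn_I'+(\fu\cap\fh')$, the map $\rho$ takes this algebra onto $\fk_I$ and respects the actions on $V_I$. By primitivity, $\rho$ is onto. So Lemma~\ref{recog} applies, and in its notation $U_I=FU_I'$.

We claim that $F\cap U_I'$ equals $D:=F\cap U'_\emptyset$ for every $I$. Write an element of $F\cap U_I'$ as $yz$, with $y\in(U_I')^0$ and $z\in U'_\emptyset$. Both $yz$ and $z$ lie in $U_\emptyset$, so $y$ fixes a regular vector in the chamber of $V_I$. As $(U_I')^0$ acts in the same way on $V_I$ and $V_I'$, it follows that $y\in U'_\emptyset$. This proves the claim.

Thus $D$ is normal in each $U_i'$. These groups generate $U$, so $D$ is normal in $U$ and acts trivially on $M'$. By the claim, $F/D$ acts freely on the sphere $M'$. It is compact, because $F/D\cong U_\emptyset/U'_\emptyset$ is closed in the orbit $U/U'_\emptyset$. A free linear action of a compact connected group on a sphere is either trivial or a Hopf action of $\Sph^1$ or $\Sph^3$. So $M'/F$ is a sphere or a complex or quaternionic projective space.

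The induced action of $U$ on $M'/F$ is isometric and polar, since the sections of $M'$ are orthogonal to the $F$-orbits. Its isotropy groups are $FU_I'=U_I$. The kernel of $U\to G$ is a normal subgroup contained in $U_\emptyset$, so the action descends to $G$, with isotropy groups $K_I$. By the Reconstruction Theorem, $M$ is equivariantly diffeomorphic to $M'/F$.

The claim also shows that the maps $U_{ij}'/U'_\emptyset\to U_{ij}/U_\emptyset$ are bijective. So the building $G'/H'$ covers the chamber system $G/H$.
\end{proof}

\section{The twisted action}

In this case the multiplicities are $(2,2,3)$. The point is to show that the $\su(3)$ summand of $\fk_{23}$ is an ideal of $\fg$.

\begin{proof}[Proof of Theorem~\ref{cases}(ii)]
By Lemma~\ref{faith}, the kernel of $\fk_{23}$ on $V_{23}$ acts faithfully on $V_1$, so it embeds in $\so(2)$. Row 3 with $j=1$ then shows that $\fh$ is abelian and that
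\[
[\fk_{23},\fk_{23}]=\fs_2\oplus\fp,\qquad \fs_2\cong\su(2),\quad\fp\cong\su(3).
\]
Let $\fp_1$ and $\fp_2$ be the lower and upper $\su(2)$ blocks of $\fp$. Then $[\fk_3,\fk_3]=\fp_1$ and $\fk_3=\fh+\fp_1$, and $\fn_2$ is diagonal in $\fs_2\oplus\fp_2$. By Lemma~\ref{right}, $\fn_1$ is diagonal in $[\fk_{13},\fk_{13}]=\fs_1\oplus\fp_1$.

Let $\ft=\fh\cap\fn_{12}$, a Cartan subalgebra of $\fn_{12}\cong\su(3)$. Passing to complexifications, let $\alpha_1,\alpha_2$ be simple roots belonging to $\fn_1,\fn_2$, with coroots $T_1,T_2$. Write $T_i=T_i'+T_i''$, with $T_i'$ a coroot of $\fp_i$ and $T_i''$ a coroot of $\fs_i$.

The projections $\fn_i\to\fp_i$ commute with $\ad\ft$. So $\ft$ normalizes both blocks and acts on $\fp$ through its diagonal torus, and the root $\beta_i$ of $\fp$ with coroot $T_i'$ pulls back to $\alpha_i$. Since $T_2''$ centralizes $\fp$, we have $\beta_1(T_2')=\alpha_1(T_2)=-1$. Hence $\beta_1,\beta_2$ are simple roots of $\fp$, and $\beta_k(T_1')=\alpha_k(T_1)$ for $k=1,2$. Therefore $T_1''$ \emph{centralizes} $\fp$.

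It also follows that all nonzero weights of $\ft$ on $\fp$ are roots of $\fn_{12}$. On $\fs_2$ they are $\pm\alpha_2$, so the same holds on $\fk_{23}$. We may choose $w_1,w_2$ in $\exp\fn_{12}$; they normalize $\ft$ and permute the roots. By the second part of Lemma~\ref{mirror}, all nonzero weights of $\ft$ on $\fg$ are roots of $\fn_{12}$. In particular, \emph{the eigenvalues of $\ad T_1$ on $\fg_\C$ are at most $2$}.

Let $E\subset\fg_\C$ be the eigenspace of $\ad T_1''$ for the eigenvalue $2$. It is a $\fp$-module, on which $\ad T_1'=\ad T_1-2$ has no positive eigenvalue. So $\fp_1$ acts trivially on $E$, and hence so does the simple algebra $\fp$. But $E$ contains a root vector of $\fs_1$, which together with its complex conjugate generates the complexification of $\fs_1$. Thus $[\fs_1,\fp]=0$.

Now $\fp$ is normalized by $\fk_{23}$ and by $\fn_1\subset\fs_1\oplus\fp_1$, so by primitivity it is an ideal of $\fg$. Write $\fg=\fp\oplus\fq$. Since $\fk_3\subset\fh+\fp$, the ideal $\fq$ is the projection of $\fk_{12}$. The algebra $\fn_{12}$ projects injectively to $\fp$ and to $\fq$, because $\fn_1$ projects nontrivially to both.

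The kernel of $\fk_{12}$ on $V_{12}$ is abelian and commutes with $\fn_{12}$, so it centralizes both $\fp$ and $\fq$. Being central in $\fg$ and contained in $\fh$, it is zero.

We conclude that $\fg=\su(3)\oplus\su(3)$, with $\fk_{12}$ the diagonal and $\fk_1,\fk_2$ its two blocks $\fu(2)$. The algebra $\fk_3$ is the sum of $\ft$ and the projection of $\fn_1$ to one factor. These data are unique up to isomorphism, and Corollary~\ref{unique} completes the proof.
\end{proof}

\section{Exceptional slice representations}

In rows 7 and 8, the dimension bound alone leaves very few possibilities for $\fg$.

\begin{proof}[Proof of Theorem~\ref{cases}(iii)]
Since $d=1$, the algebra $\fh$ acts trivially on $V_{12}$. By Lemma~\ref{faith}, $\fk_{23}=\so(2)\oplus\fp$, where $\fp=\fg_2$ if $m=5$ and $\fp=\spin(7)$ if $m=6$. The algebras $\fk_3$ and $\fh$ are the stabilizers in $\fp$ of one and of two orthonormal vectors in $\R^{m+2}$. The line $\fn_2$ is spanned by $Z+Y$, with $0\neq Z\in\so(2)$ and $0\neq Y\in\fp$.

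Lemma~\ref{mirror} gives $\dim\fg\le24$ for $m=5$ and $\dim\fg\le32$ for $m=6$. In both cases $\dim\fg<2\dim\fp$, so $\fp$ lies in a single simple ideal $\fq$ of $\fg$.

Apart from $\fg_2$, $\so(7)$ and $\so(8)$, every compact simple algebra of dimension at most $32$ has a faithful complex representation of dimension at most $6$, and so cannot contain $\fg_2$. Thus $\fq$ is $\fg_2$ or $\so(7)$ if $m=5$, and $\so(7)$ or $\so(8)$ if $m=6$. The $\fp$-module $\fq/\fp$ is zero or irreducible of dimension $7$. Hence $\fp$ has trivial centralizer in $\fq$, and $Z$ lies in the complementary ideal $\fq^\perp$.

Since $\fh\subset\fk_3\subset\fq$, primitivity shows that $\fq^\perp$ is the projection of $\fn_{12}\cong\so(3)$. Therefore $\fg=\so(3)\oplus\fq$, and $\fn_{12}$ is the graph of a homomorphism
\[
\psi\colon\so(3)\to\fq\qquad\text{with}\qquad\psi(Z)=Y\ne0,\quad[\psi(\so(3)),\fh]=0 .
\]

Suppose that $m=6$. Then $\fh=\su(3)\subset\fg_2\subset\fq\subset\so(8)$ acts on $\R^8$ as $\C^3\oplus\R^2$. Its centralizer in $\so(8)$ is abelian and cannot contain $\psi(\so(3))$. So row 8 does not occur.

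Suppose that $m=5$, and regard $\fq$ as a subalgebra of $\spin(7)$ acting on $\R^8$. Recall that $\Spin(7)$ is transitive on orthonormal frames of length $1$, $2$ and $3$, with stabilizers $\mathsf G_2$, $\SU(3)$ and $\SU(2)$. So $\fp$, $\fk_3$ and $\fh$ are the annihilators in $\spin(7)$ of their fixed spaces $\ell\subset P\subset E$, of dimensions $1$, $2$ and $4$. The algebra $\fh$ is unique up to conjugacy, and its centralizer acts faithfully on $E$ as $\so(E)$.

Since $Y$ annihilates $\ell$, the $\so(3)$-module $E$ has a zero weight. Hence $E=\R s_0\oplus\R^3$. The lines $\fn_1,\fn_2$ are orthogonal in $\fn_{12}$, so they act on $\R^3$ by rotations about orthonormal axes $s_1,s_2$. Complete these to an orthonormal basis $s_1,s_2,s_3$. We see that $\fh$, $\fn_1$ and $\fn_2$ are determined up to an automorphism of $\so(3)\oplus\spin(7)$.

It remains to locate $\fk_3$. As $d=1$, it is the kernel of $\fk_{13}$ on $V_1$, so $\fn_1$ normalizes it and preserves $P$. The only $\fn_1$-invariant planes in $E$ are $\langle s_0,s_1\rangle$ and $\langle s_2,s_3\rangle$. This leaves at most two possibilities for $(\fk_1,\fk_2,\fk_3)$, and these algebras generate $\fg$. Corollary~\ref{unique} completes the proof.
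\end{proof}

\begin{thebibliography}{FGT2}

\bibitem[AT]{AT} M. M. Alexandrino and D. T\"oben, \emph{Singular Riemannian foliations on simply connected spaces}, Differential Geom. Appl. \textbf{24} (2006), 383--397.

\bibitem[Bo]{Bo} M. V. Borovoi, \emph{Generators and relations in compact Lie groups}, Funct. Anal. Appl. \textbf{18} (1984), 133--135.

\bibitem[Da]{Da} J. Dadok, \emph{Polar coordinates induced by actions of compact Lie groups}, Trans. Amer. Math. Soc. \textbf{288} (1985), 125--137.

\bibitem[DMR]{DMR} M. Dom\'inguez-V\'azquez, R. A. E. Mendes and M. Radeschi, \emph{Polar foliations on the Cayley plane}, arXiv:2611.11638.

\bibitem[EH]{EH} J.-H. Eschenburg and E. Heintze, \emph{On the classification of polar representations}, Math. Z. \textbf{232} (1999), 391--398.

\bibitem[FGT1]{FGT1} F. Fang, K. Grove and G. Thorbergsson, \emph{Tits geometry and positive curvature}, Acta Math. \textbf{218} (2017), 1--53.

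\bibitem[FGT2]{FGT2} F. Fang, K. Grove and G. Thorbergsson, \emph{Rank three geometry and positive curvature}, Comm. Anal. Geom. \textbf{24} (2016), 487--520; arXiv:1607.04134.

\bibitem[GK]{GK} C. Gorodski and A. Kollross, \emph{Some remarks on polar actions}, Ann. Global Anal. Geom. \textbf{49} (2016), 43--58.

\bibitem[GWZ]{GWZ} K. Grove, B. Wilking and W. Ziller, \emph{Positively curved cohomogeneity one manifolds and 3-Sasakian geometry}, J. Differential Geom. \textbf{78} (2008), 33--111.

\bibitem[GZ]{GZ} K. Grove and W. Ziller, \emph{Polar manifolds and actions}, J. Fixed Point Theory Appl. \textbf{11} (2012), 279--313.

\bibitem[Ko]{Ko} R. K\"ohl, \emph{Defining amalgams of compact Lie groups}, J. Lie Theory \textbf{16} (2006); arXiv:0708.1560.

\bibitem[KL]{KL} L. Kramer and A. Lytchak, \emph{Homogeneous compact geometries}, Transform. Groups \textbf{19} (2014), 793--852; erratum, ibid. \textbf{24} (2019).

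\bibitem[On]{On} A. L. Onishchik, \emph{Topology of transitive transformation groups}, Johann Ambrosius Barth, Leipzig, 1994.

\bibitem[PTe]{PTe} R. S. Palais and C.-L. Terng, \emph{Critical point theory and submanifold geometry}, Lecture Notes in Math. 1353, Springer, 1988.

\bibitem[Pa]{Pa} A. Pasini, \emph{On two non-building but simply connected compact Tits geometries of type $C_3$}, Innov. Incidence Geom. \textbf{17} (2019); arXiv:1811.04832.

\bibitem[PTh]{PTh} F. Podest\`a and G. Thorbergsson, \emph{Polar actions on rank-one symmetric spaces}, J. Differential Geom. \textbf{53} (1999), 131--175.

\bibitem[SS]{SS} J. Schillewaert and K. Struyve, \emph{On exceptional homogeneous compact geometries of type $\mathsf C_3$}, Groups Geom. Dyn. \textbf{11} (2017), 1377--1399.

\bibitem[Wie]{Wie} S. Wiesendorf, \emph{Hyperpolarity of polar foliations of codimension two}, arXiv:2611.08480.

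\bibitem[Wi]{Wi} B. Wilking, \emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. \textbf{17} (2007), 1297--1320.

\end{thebibliography}

\end{document}
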